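\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,cite}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Markov Lemma for Polish Alphabets:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Markov lemma says that sequences which are typical on overlapping groups of
variables are likely to be jointly typical. Mitran proved it for weak* typical
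sequences on Polish alphabets, with a weak* continuous memoryless channel and a
bounded continuous cost. Later work allows measurable channels. However, the strong
form of the lemma, in which the law of the output may exceed the memoryless law by a
small exponential factor, has been available only for restricted classes of costs.

We determine exactly when the lemma holds. Mitran's form holds if and only if the
channel is continuous at almost every input. For arbitrary Borel channels and any
number of terminals, the strong form holds for a cost $f$ if and only if $f$ is
integrable under every law of finite divergence that has the prescribed marginals.
In that case weak* typicality with one input constraint per marginal suffices.
Otherwise no notion of typicality does, and this can happen when $f$ has moments of
all orders. For every integrable $f$ we also find the optimal error exponent, and a
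necessary and sufficient condition at every subexponential scale. For separate
encoders and a nonnegative cost, the exact condition is obtained by requiring, in
addition, that the laws have finite Wyner common information.
\end{abstract}

\section{Introduction}

Many achievability proofs in network information theory check typicality on small
groups of sequences and then need all the sequences to be jointly typical. The step
from the first statement to the second is the Markov lemma of Berger and Tung
\cite{Berger,Tung}, extended to many encoders by Han and Kobayashi \cite{HK}. Its
usual purpose is to show that the average of a cost, a distortion or an information
density along the sequences is close to its expectation.

The lemma comes in two forms. In the memoryless form, a typical sequence is fed to a
memoryless channel, and the input and output are found to be jointly typical. In the
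strong form \cite[Lemma 12.1]{EK}, one has a Markov chain $X'-S-Z$ and a fixed
typical pair $(\bfx',\mathbf{s})$. The sequence $\bfZ$ is jointly typical with
$\mathbf{s}$, but its law is known only to be at most $e^{n\gamma}$ times the
memoryless law, for a small $\gamma$. This is the information one has about a
codeword chosen by a joint typicality encoder. On finite alphabets both forms hold
without restriction.

For Polish alphabets, Mitran \cite{Mitran} called a sequence typical when its
empirical distribution is close to the target in the weak* topology. He proved the
memoryless form for weak* continuous channels, and this controls all bounded
continuous costs. Raginsky \cite{Raginsky} defined typicality through
Glivenko--Cantelli classes. Markov lemmas for countable alphabets are given in
\cite{Ho,PRH}, and for Gaussian sources in \cite{Oohama}. The work closest to ours
is that of Jeon \cite{Jeon}, who defines typical sets by finite lists of integrable
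test functions and obtains the memoryless form for all measurable channels. His
strong form is more limited. It requires bounded test functions or an exponential
moment condition, and Gaussian laws are given a separate theory.

One would like the strong form to hold for every integrable cost. We show that it
does not, whatever definition of typicality is used, and we identify the costs for
which it does. For the chain above, with joint law $P$, the condition on a cost
$f(x',s,z)$ is
\begin{align}
 \int |f|\,dQ<\infty \quad\text{whenever}\quad
 Q_{X'S}=P_{X'S},\quad Q_{SZ}=P_{SZ},\quad I_Q(X';Z|S)<\infty .
 \label{eq:intro}
\end{align}
An equivalent condition is $|f|\le a_0(x',s)+a_1(s,z)+h(x',s,z)$, where $a_0$ and
$a_1$ are merely integrable and $h$ has some exponential moment. This is our main
result, Theorem \ref{thm:main}. It is proved for arbitrary Borel channels arranged
in any finite tree.

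Four further results complete the picture. Theorem \ref{thm:cont} replaces the
continuity hypothesis of \cite{Mitran} by the necessary and sufficient one. Theorem
\ref{thm:exp} gives, for every integrable cost, the best exponent of the failure
probability over all notions of typicality. Theorem \ref{thm:scale} gives the exact
condition when $e^{n\gamma}$ is replaced by a factor of any prescribed
subexponential order. Theorem \ref{thm:sep} gives the exact condition when several
encoders must act independently. There Wyner's common information \cite{Wyner}
appears, and the class of costs is strictly larger.

Two remarks on scope should be made. First, as in \cite{Mitran} and \cite{EK}, the
lemma is required to hold for every typical input sequence. Second, our results
concern the lemma itself, and we claim no new rate regions. For general alphabets,
the Gel'fand--Pinsker and Berger--Tung rates can be reached by encoders that avoid
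the lemma \cite{LA}.

Several ideas are taken from elsewhere. Minimum divergence under marginal
constraints goes back to Csisz\'ar \cite{Csiszar}, and it is the exponent in
zero-rate hypothesis testing \cite{SP}. The dual problem, in terms of potentials, is
familiar from marginal problems \cite{Kellerer} and entropic optimal transport
\cite{NW}. Integrable costs in entropic transport are treated in \cite{EOT}. We need
a version for overlapping marginals, and we prove it directly. Without marginal
constraints, the need for exponential moments in Sanov's theorem was studied by
Schied \cite{Schied}. Theorem \ref{thm:cont} parallels the characterization of
Riemann integrable functions by uniformly distributed sequences \cite{dBP}.

Section \ref{sec:prelim} describes the model and Section \ref{sec:info} proves the
duality results. Section \ref{sec:typical} defines the typical sets and contains the
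main theorems. Section \ref{sec:examples} gives applications and counterexamples,
Section \ref{sec:gauss} computes the exponent for a Gaussian chain, and Section
\ref{sec:concl} concludes. The two longest proofs are in the Appendix.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Alphabets and Notation}

All alphabets are Polish, and all sets, functions and kernels are Borel. Logarithms
are natural. We write $\mu f=\int f\,d\mu$, and $L^1(\mu)$ is the set of real-valued
integrable functions. The symbols $\wedge$ and $\vee$ denote minimum and maximum, and
$f^\pm=(\pm f)\vee0$. The empirical distribution of $\bfx=(x_1,\ldots,x_n)$ is
$P_\bfx$, so that $P_\bfx f=\frac1n\sum_i f(x_i)$.

On each space of probability measures we fix a metric $d$ for the weak* topology.
Recall that $\nu\mapsto\nu f$ is continuous at $\mu$ if $f$ is bounded and
continuous at $\mu$-almost every point, and that the empirical distributions of an
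i.i.d.\ sequence converge almost surely to its law \cite[Ch.~11]{Dudley}. We also use
the following three results.
\begin{itemize}
\item \emph{Hoeffding's inequality.} An average of $n$ independent variables with
values in $[-M,M]$ differs from its mean by $\delta$ or more with probability at
most $2e^{-n\delta^2/(2M^2)}$.
\item \emph{Koml\'os' theorem} \cite{Komlos}. A sequence that is bounded in $L^1$ of
a finite measure has a subsequence whose Ces\`aro means converge almost everywhere
to an integrable function. By taking a disjoint union of spaces, one subsequence
serves for finitely many sequences.
\item \emph{The minimax theorem} \cite{Fan}. Given a convex family of continuous
affine functions on a compact convex set, each with minimum at most $\beta$, there
is a point at which all of them are at most $\beta$.
\end{itemize}

\subsection{Channels and Markov Networks}

A channel is any Borel transition kernel. No continuity is assumed.

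\begin{definition}
A \emph{Markov network} is a random vector $V=(X,Z_1,\ldots,Z_K,Y)$, $K\ge0$,
generated as follows. Draw $X$ and put $C_0=X$. For $k=1,\ldots,K$, let
$S_k=\sigma_k(C_{j(k)})$ for a given function $\sigma_k$ and a given $j(k)<k$.
Conditionally on the earlier variables, draw $Z_k$ from a channel $W_k(\cdot|S_k)$,
and put $C_k=(S_k,Z_k)$. Finally, draw $Y$ from a channel with input
$(X,Z_1,\ldots,Z_K)$. We call $C_0,\ldots,C_K$ the \emph{blocks}.
\end{definition}

The blocks are the groups of variables on which typicality is checked. The output
$Y$, which may be absent, is not checked. We write $P$ for the law of $V$ and $P_k$
for the law of $C_k$, and we regard functions of a block as functions of $V$.
Composing the channels gives the law $W(\cdot|x)$ of $V$ given $X=x$. We put
$Wf(x)=\int f\,dW(\cdot|x)$ and $W^n(\cdot|\bfx)=\prod_iW(\cdot|x_i)$. A sequence
$\bfv$ of values of $V$ determines block sequences
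$\bfc_0=\bfx,\bfc_1,\ldots,\bfc_K$.

\subsection{Three Examples}

With $K=0$ we have a single channel from $X$ to $Y$, which is the setting of
\cite{Mitran}. With $K=1$, $X=(X',S)$, $S_1=S$ and no $Y$, we have the chain
$X'-S-Z$ of the Introduction. If $K\ge1$, every $S_k$ is a function of $X$ and there
is no $Y$, we speak of a \emph{star}. This is the Berger--Tung setting, in which
encoder $k$ observes $S_k$ and describes it by $Z_k$.

\section{Information Measures}
\label{sec:info}

\subsection{Definitions}

Let $\Pi$ be the convex set of laws $Q$ of $V$ under which each $C_k$ has law $P_k$
and for which $D(Q\|P)<\infty$. For the chain, $D(Q\|P)=I_Q(X';Z|S)$ when the block
laws agree, so $\Pi$ is the set of laws in \eqref{eq:intro}.

Let $\psi(t)=t\log t-t+1$, and put $\Psi(q)=P\psi(q)$ for $q\ge0$. If $q$ is a
probability density, then $\Psi(q)=D(qP\|P)$. Conditional expectations
$\EE[\cdot|\cdot]$ are taken under $P$. We use the variational inequality, Pinsker's
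inequality and the data processing inequality in the forms
\begin{align}
 Qh&\le D(Q\|P)+\log Pe^h && (h\ge0), \label{eq:dv}\\
 |Qh-Ph|&\le M\sqrt{2D(Q\|P)} && (|h|\le M), \label{eq:pinsker}\\
 \log P^n(A)&\ge-\frac{nD(Q\|P)+\log2}{Q^n(A)}. \label{eq:dp}
\end{align}

\subsection{Correcting the Marginals}

The first lemma turns a density with nearly correct block marginals into a member of
$\Pi$ by adding a bounded term. The added term is the usual gluing of consistent
marginals along a tree \cite{Vorobev}. Fix $\tau_0\in(0,1/3]$ with
$((1+\tau_0)/(1-\tau_0))^{K+1}\le2$.

\begin{lemma}\label{lem:fix}
Let $0<\tau\le\tau_0$. Let $q\ge0$ satisfy $\Psi(q)<\infty$ and
$|\EE[q|C_k]-1|\le\tau^2$ for all $k$. Then there is a function $0\le\rho\le2$ such
that $q'=(1-\tau)q+\tau\rho$ is the density of some $Q'\in\Pi$, and
\begin{align}
 D(Q'\|P)\le\min\{(1-\tau)\Psi(q)+\tau,\ \kappa_\tau\Psi(q)\},
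\end{align}
where $\kappa_\tau=1+64(2K+1)^2/\tau$.
\end{lemma}

\begin{IEEEproof}
Put $\zeta=1+(1-\tau)(1-q)/\tau$, so that $(1-\tau)q+\tau\zeta=1$. Choose versions
$\zeta_k$ of $\EE[\zeta|C_k]$ with values in $[1-\tau,1+\tau]$. For $k\ge1$, the
function $\tilde\zeta_k(s)=\int\zeta_k(s,z)W_k(dz|s)$ is a version of
$\EE[\zeta|S_k]$ with values in the same interval. Let
\begin{align}
 \rho=\zeta_0\prod_{k=1}^K\frac{\zeta_k}{\tilde\zeta_k}\le2 .
\end{align}
The measure $\rho P$ is obtained by running the network from $\zeta_0P_0$ with the
probability kernels $(\zeta_k/\tilde\zeta_k)W_k$. If its $C_{j(k)}$-marginal has
density $\zeta_{j(k)}$, then its $S_k$-marginal has density
$\EE[\zeta_{j(k)}|S_k]=\tilde\zeta_k$, and so its $C_k$-marginal has density
$\zeta_k$. By induction $\EE[\rho|C_k]=\zeta_k$ for all $k$. Hence $\EE[q'|C_k]=1$.

By convexity, $\Psi(q')\le(1-\tau)\Psi(q)+\tau\Psi(\rho)$. The first bound follows
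because $\psi\le1$ on $[0,2]$. For the second, note that
$\psi(\rho)\le(\rho-1)^2\le4(\log\rho)^2$. The function $\log\rho$ is a signed sum of
$2K+1$ terms $\log\EE[\zeta|G]$, where $G$ is one of the $C_k$ or $S_k$. Each term
has modulus at most $2|\EE[q|G]-1|/\tau$. Since $(t-1)^2\le4\psi(t)$ on $[0,2]$,
Jensen's inequality gives $P(\EE[q|G]-1)^2\le4\Psi(q)$. Therefore
$\Psi(\rho)\le64(2K+1)^2\tau^{-2}\Psi(q)$.
\end{IEEEproof}

\subsection{Potentials}

A family of \emph{potentials} is a tuple $a=(a_0,\ldots,a_K)$ with
$a_k\in L^1(P_k)$. We write $s_a=\sum_{k=0}^Ka_k(C_k)$.

\begin{lemma}\label{lem:pot}
Let $f\in L^1(P)$, $\eta>0$ and $L\in\reals$. Suppose that $P[qf]-\Psi(q)\le L$ for
every $q\ge0$ such that
\begin{align}
 \Psi(q)<\infty,\qquad P[qf^-]<\infty,\qquad |\EE[q|C_k]-1|\le\eta\ \text{ for all }k.
 \label{eq:relaxed}
\end{align}
Then there are potentials with
\begin{align}
 J_f(a):=P\big[s_a+e^{f-s_a}-1\big]+\eta\sum_{k}P|a_k|\le L .
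\end{align}
\end{lemma}

\begin{IEEEproof}
Since $s+e^{f-s}-1\ge f$, we have
\begin{align}
 J_f(a)\ge Pf+\eta\sum_kP|a_k|. \label{eq:coercive}
\end{align}
The same pointwise bound and Fatou's lemma show that the convex functional $J_f$ is
lower semicontinuous under almost everywhere convergence.

Assume first that $f$ is bounded above, so that $J_f(0)<\infty$. A minimizing
sequence is bounded in $L^1$ by \eqref{eq:coercive}, so Koml\'os' theorem gives a
minimizer $a$. The function $q=e^{f-s_a}$ is integrable. Replace $a_k$ by $a_k+tu$,
where $u$ is a bounded function of $C_k$, and let $t\downarrow0$. This gives
$P[u(1-q)]+\eta P|u|\ge0$ for all such $u$, and hence $|\EE[q|C_k]-1|\le\eta$. In
particular $qa_k$ is integrable.

For $u=-a_k\ind{|a_k|\le N}$ and $0\le t\le1$, we have $P|a_k+tu|=P|a_k|-tP|u|$. The
same variation therefore gives $P[u(1-q)]\ge\eta P|u|$. Letting $N\to\infty$,
\begin{align}
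 P[qa_k]\ge Pa_k+\eta P|a_k|. \label{eq:slack}
\end{align}
In the identity $qf=qs_a+q\log q$, the left side is at most $q\sup f$ and the last
term is at least $-1/e$. So all three terms are integrable, and $q$ satisfies
\eqref{eq:relaxed}. By \eqref{eq:slack},
\begin{align}
 L\ge P[qf]-\Psi(q)=P[qs_a+q-1]\ge J_f(a).
\end{align}

For general $f$ and $m=1,2,\ldots$, the function $f\wedge m$ satisfies the
hypothesis. This gives potentials $a^m$ with $J_{f\wedge l}(a^m)\le L$ for all
$l\le m$. They are bounded in $L^1$ by \eqref{eq:coercive}. Let $a$ be a limit
supplied by Koml\'os' theorem. Discarding finitely many terms does not change a
Ces\`aro limit, so $J_{f\wedge l}(a)\le L$ for every $l$. Monotone convergence as
$l\to\infty$ completes the proof.
\end{IEEEproof}

For $f\in L^1(P)$ define
\begin{align}
 \Lambda(f)=\sup\{Qf-D(Q\|P):Q\in\Pi,\ Qf^-<\infty\}.
\end{align}

\begin{corollary}\label{cor:dual}
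If $\Lambda(f)<L<\infty$, there are potentials with $Ps_a+\log Pe^{f-s_a}<L$.
\end{corollary}

\begin{IEEEproof}
Let $q$ satisfy \eqref{eq:relaxed} with $\eta=\tau^2$. The law $Q'$ of Lemma
\ref{lem:fix} has $Q'f^-<\infty$, and so
\begin{align}
 \Lambda(f)\ge(1-\tau)\big(P[qf]-\Psi(q)\big)-\tau(2P|f|+1).
\end{align}
For small $\tau$, Lemma \ref{lem:pot} thus applies with a constant smaller than $L$.
Now use $\log t\le t-1$.
\end{IEEEproof}

Potentials yield a Chernoff bound for each individual input sequence.

\begin{lemma}\label{lem:chernoff}
Let $f\in L^1(P)$ and let $a$ be potentials with $Pe^{f-s_a}<\infty$. Put
$b=a_0+\log We^{f-s_a}$. Then $b$ is $P_0$-integrable, and
\begin{align}
 b\ge W\Big(f-\sum_{k\ge1}a_k\Big)\ \text{ a.e.},\qquad
 P_0b\le P_0a_0+\log Pe^{f-s_a}. \label{eq:b}
\end{align}
For every $\gamma$ and every $\bfx$ with $P_\bfx b<\infty$,
\begin{align}
 W^n\Big(P_\bfV f-P_\bfx b-\sum_{k\ge1}P_\bfV a_k\ge\gamma\ \Big|\ \bfx\Big)\le e^{-n\gamma}.
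 \label{eq:chernoff}
\end{align}
\end{lemma}

\begin{IEEEproof}
We have $b\le a_0+We^{f-s_a}$, which is integrable, and both parts of \eqref{eq:b}
are Jensen's inequality. If $b(x)<\infty$, then $\exp(f-b-\sum_{k\ge1}a_k)$ has mean
one under $W(\cdot|x)$. Apply Markov's inequality to the product of $n$ such factors.
\end{IEEEproof}

\section{Weak* Typical Sequences}
\label{sec:typical}

\subsection{Definitions}

We add a single input constraint to the typical sets of \cite{Mitran}.

\begin{definition}
A \emph{gauge} for a law $\mu$ is a function $g$ with values in $[0,\infty]$ and
$\mu g<1$. The corresponding typical set is
\begin{align}
 A^n_\epsilon(\mu,g)=\{\bfx:d(P_\bfx,\mu)<\epsilon,\ P_\bfx g\le1\}.
\end{align}
The gauge \emph{controls} a $\mu$-integrable function $\phi$ if for every $\delta>0$
there is an $\epsilon>0$ such that $|P_\bfx\phi-\mu\phi|<\delta$ for all $n$ and all
$\bfx\in A^n_\epsilon(\mu,g)$.
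\end{definition}

The choice $g=0$ is weak* typicality. Our converses apply to the following much
wider class of typical sets.

\begin{definition}
A \emph{block typicality} is a sequence of sets
$T^n=\{\bfv:\bfc_k\in T^n_k,\ 0\le k\le K\}$, where the $T^n_k$ are arbitrary sets
with $P_k^n(T^n_k)\to1$.
\end{definition}

By the laws of large numbers, $\mu^n(A^n_\epsilon(\mu,g))\to1$. Hence gauges
$g_0,\ldots,g_K$ and a number $\epsilon>0$ define a block typicality, with
$T^n_k=A^n_\epsilon(P_k,g_k)$. We denote it by $T^n_\epsilon$. For every block
typicality, $Q^n(T^n)\to1$ uniformly in $Q\in\Pi$.

For a set $A$ of sequences $\bfv$, put
\begin{align}
 p_n(A)=\sup_{\bfx}W^n(A|\bfx)\ \ge\ P^n(A).
\end{align}
If $A\subset T^n$, only typical $\bfx$ contribute. We prove upper bounds for the
worst case $p_n$ and lower bounds for the average $P^n$. For a cost $f\in L^1(P)$,
the event to be excluded is
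\begin{align}
 B^n_\delta(f)=\{\bfv:d(P_\bfv,P)\ge\delta\ \text{ or }\ |P_\bfv f-Pf|\ge\delta\}.
\end{align}

\subsection{Consistency Properties}

One gauge can do the work of countably many of the test functions of \cite{Jeon}.

\begin{lemma}\label{lem:gauge}
For any $\mu$-integrable functions $\phi_1,\phi_2,\ldots$, possibly infinite on null
sets, there is a gauge that controls them all.
\end{lemma}

\begin{IEEEproof}
Choose bounded continuous $u_{im}$ with $\mu|\phi_i-u_{im}|<4^{-i-m}$, and put
$g=\sum_{i,m\ge1}2^{i+m}|\phi_i-u_{im}|$. Then $\mu g<1$. On $A^n_\epsilon(\mu,g)$,
\begin{align}
 |P_\bfx\phi_i-\mu\phi_i|\le2^{-m}+|P_\bfx u_{im}-\mu u_{im}|+4^{-m}.
\end{align}
Take $m$ large and then $\epsilon$ small.
\end{IEEEproof}

Whenever we assert below that gauges exist, the proof only asks that they control a
countable list of functions. The lists can be merged, so the same gauges serve for
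countably many costs. The next lemma is Jeon's bounded conditional typicality lemma
\cite{Jeon} in our notation.

\begin{lemma}\label{lem:bounded}
Let $f$ be bounded. There is a gauge $g_0$ such that for every $\delta>0$ there are
$\epsilon,\gamma>0$ with $W^n(B^n_\delta(f)|\bfx)\le e^{-n\gamma}$ for all large $n$
and all $\bfx\in A^n_\epsilon(P_0,g_0)$.
\end{lemma}

\begin{IEEEproof}
It suffices to treat rational $\delta$. The complement of $B^n_\delta(f)$ contains a
set $\{\bfv:|P_\bfv\phi_i-P\phi_i|<2\alpha,\ i\le m\}$, where $\alpha>0$ and each
$\phi_i$ is either $f$ or a bounded continuous function. Let $g_0$ control all the
$W\phi_i$. For small $\epsilon$, the conditional mean $P_\bfx W\phi_i$ of
$P_\bfV\phi_i$ is within $\alpha$ of $P\phi_i$. Apply Hoeffding's inequality.
\end{IEEEproof}

We now determine when no gauge is needed. Statement 1 below is the Markov lemma of
\cite{Mitran}, proved there for channels that are continuous everywhere.

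\begin{theorem}\label{thm:cont}
Let $K=0$, with channel $W_{Y|X}$. The following are equivalent.
\begin{enumerate}
\item For all $\epsilon,\delta>0$ there is an $\bar\epsilon>0$ such that
$W^n(A^n_\epsilon(P,0)|\bfx)>1-\delta$ for all large $n$ and all
$\bfx\in A^n_{\bar\epsilon}(P_0,0)$.
\item The map $x\mapsto W_{Y|X}(\cdot|x)$ is weak* continuous at $P_0$-almost every
$x$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Assume 2. At a continuity point of the channel, the product measure
$\delta_x\times W_{Y|X}(\cdot|x)$ is also continuous in $x$. For bounded continuous
$\phi$, the function $W\phi$ is thus bounded and almost everywhere continuous, so
the zero gauge controls it. The proof of Lemma \ref{lem:bounded} with $f=0$ gives 1.

Suppose that 2 fails. Weak* convergence is determined by countably many bounded
continuous functions. Hence there is a bounded continuous $\phi(y)$ such that
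$h=W\phi$ is discontinuous on a set of positive measure. On that set the upper and
lower semicontinuous envelopes $h^*\ge h\ge h_*$ differ. Replacing $\phi$ by $-\phi$
if necessary, we may assume $P_0h^*>P_0h=P\phi$.

By the laws of large numbers, there is a sequence $x_1,x_2,\ldots$ whose empirical
distributions tend to $P_0$ and along which the averages of $h^*$ tend to $P_0h^*$.
Choose $x_i'$ within distance $1/i$ of $x_i$ with $h(x_i')>h^*(x_i)-1/i$. Testing on
bounded Lipschitz functions shows that the empirical distributions of $(x_i')$ also
tend to $P_0$. With this input, Hoeffding's inequality shows that
$P_\bfV\phi>(P_0h^*+P\phi)/2$ with probability tending to one. So for some
$\epsilon>0$ the probability in 1 tends to zero, although the input is eventually
$\bar\epsilon$-typical for every $\bar\epsilon$.
\end{IEEEproof}

\subsection{Large Deviations}

For $f\in L^1(P)$, with $\inf\emptyset=\infty$, define
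\begin{align}
 \Delta_f(t)&=\inf\{D(Q\|P):Q\in\Pi,\ Qf^-<\infty,\ Qf>t\},\\
 t_f&=\sup\{Qf:Q\in\Pi,\ Qf^-<\infty\}.
\end{align}
The value $Qf=+\infty$ is allowed. The next theorem shows that, away from the
endpoint $t_f$, the best exponent over all block typicalities is $\Delta_f$.

\begin{theorem}\label{thm:exp}
Let $f\in L^1(P)$.
\begin{enumerate}
\item For every block typicality and every $t$,
\begin{align}
 \liminf_{n\to\infty}\frac1n\log P^n(T^n,\ P_\bfV f>t)\ge-\Delta_f(t).
\end{align}
\item There are gauges such that, for every $t\ne t_f$ and $\gamma<\Delta_f(t)$,
there is an $\epsilon>0$ with
\begin{align}
 p_n(T^n_\epsilon,\ P_\bfV f\ge t)\le e^{-n\gamma}\qquad\text{for all }n.
\end{align}
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Let $Q$ be a law in the definition of $\Delta_f(t)$. The event in part 1 has
$Q^n$-probability tending to one, so \eqref{eq:dp} proves part 1.

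The function $\Delta_f$ is nondecreasing and convex. It vanishes below $Pf$ and is
finite exactly on $(-\infty,t_f)$. It is therefore continuous on that interval and
infinite beyond it. So it suffices to prove part 2 for the countably many rational
pairs $(t,\gamma)$ with $t\ne t_f$ and $0<\gamma<\Delta_f(t)$.

For such a pair we claim that
\begin{align}
 \Lambda(\lambda f)<\lambda t-\gamma\quad\text{for some }\lambda>0. \label{eq:lambda}
\end{align}
If $t>t_f$, use $\Lambda(\lambda f)\le\lambda t_f$ and take $\lambda$ large. If
$t<t_f$, let $\lambda$ be a subgradient of $\Delta_f$ at $t$. It is positive because
$\Delta_f(t)>0$. For $Q\in\Pi$ with $Qf^-<\infty$ and any $u<Qf$,
\begin{align}
 D(Q\|P)\ge\Delta_f(u)\ge\Delta_f(t)+\lambda(u-t).
\end{align}
Letting $u\uparrow Qf$ gives $\Lambda(\lambda f)\le\lambda t-\Delta_f(t)$, which
proves \eqref{eq:lambda}.

Apply Corollary \ref{cor:dual} and Lemma \ref{lem:chernoff} to $\lambda f$. They give
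$b,a_1,\ldots,a_K$ with $P_0b+\sum_{k\ge1}P_ka_k<\lambda t-\gamma$. Let $g_0$ control
$b$ and let $g_k$ control $a_k$. For small $\epsilon$ we have
$P_\bfx b+\sum_{k\ge1}P_\bfv a_k\le\lambda t-\gamma$ on $T^n_\epsilon$. Now
\eqref{eq:chernoff} proves part 2.
\end{IEEEproof}

\subsection{The Strong Markov Lemma}

\begin{theorem}\label{thm:main}
For a Markov network and $f\in L^1(P)$, the following are equivalent.
\begin{enumerate}
\item There are gauges such that for every $\delta>0$ there are $\epsilon,\gamma>0$
with
\begin{align}
 p_n\big(T^n_\epsilon\cap B^n_\delta(f)\big)\le e^{-n\gamma}\qquad\text{for all large }n.
\end{align}
\item For some block typicality and some $t,\gamma>0$, we have
$P^n(T^n,\ |P_\bfV f|>t)\le e^{-n\gamma}$ for infinitely many $n$.
\item $Q|f|<\infty$ for every $Q\in\Pi$.
\item $|f|\le s_a+h$, where the $a_k$ are nonnegative potentials, $h\ge0$, and
$Pe^{\lambda h}<\infty$ for some $\lambda>0$.
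\end{enumerate}
\end{theorem}

We call such a cost \emph{admissible}.

\begin{remark}
Statement 1 is the strong Markov lemma. Let $\bfV$ be any random sequence whose law,
restricted to $T^n_\epsilon$, is at most $e^{n\gamma/2}W^n(\cdot|\bfx)$. Then for
large $n$,
\begin{align}
 \Pr\big(\bfV\in B^n_\delta(f)\big)\le\Pr(\bfV\notin T^n_\epsilon)+e^{-n\gamma/2}.
\end{align}
Conversely, let $f$ be inadmissible, and fix any block typicality and any
$t,\gamma>0$. For every large $n$ there is a typical $\bfx$ with
$W^n(T^n,\ |P_\bfV f|>t\,|\,\bfx)>e^{-n\gamma}$. Conditioning on this event gives a law
that is at most $e^{n\gamma}W^n(\cdot|\bfx)$. Under it, with probability one, every
block is typical and $|P_\bfV f|>t$.
\end{remark}

\begin{IEEEproof}
Clearly 1 implies 2.

\emph{2 implies 3.} Suppose that $Q=qP\in\Pi$ and $Q|f|=\infty$. Changing the sign of
$f$ if necessary, assume $Qf^+=\infty$. Apply Lemma \ref{lem:fix} with $\tau=\tau_0$
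to the function $1+\tau_0^2q\ind{f>0}$. The resulting $Q'\in\Pi$ has $Q'f^+=\infty$.
Its density is at most $2$ on $\{f\le0\}$, so $Q'f^-<\infty$. The mixtures
$(1-\alpha)P+\alpha Q'$ with $\alpha\downarrow0$ show that $\Delta_f\equiv0$. Part 1
of Theorem \ref{thm:exp} then contradicts 2.

\emph{3 implies 4.} Suppose that $\Lambda(4^{-i}|f|)=\infty$ for every $i\ge1$. Choose
$Q_i\in\Pi$ with $Q_i|f|\ge4^i(1+D_i)$, where $D_i=D(Q_i\|P)$. Put
$\alpha_i=2^{-i}/(1+D_i)$ and
\begin{align}
 Q=\sum_i\alpha_iQ_i+\Big(1-\sum_i\alpha_i\Big)P .
\end{align}
Then $D(Q\|P)\le1$ and $Q|f|\ge\sum_i2^i=\infty$, contrary to 3. Hence
$\Lambda(\lambda|f|)<\infty$ for some $\lambda>0$. Corollary \ref{cor:dual} gives
potentials with $Pe^{\lambda|f|-s_a}<\infty$. Statement 4 holds with the potentials
$|a_k|/\lambda$ and with $h=(|f|-s_a/\lambda)^+$.

\emph{4 implies 1.} For $N>0$ and $M=(K+2)N$,
\begin{align}
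 (|f|-M)^+\le\sum_k(a_k-N)^++(h-N)^+ .
\end{align}
Put $\xi_N=\sum_kP(a_k-N)^++\lambda^{-1}\log Pe^{\lambda(h-N)^+}$. By dominated
convergence, $\xi_N\to0$. Let $Q\in\Pi$ and $D=D(Q\|P)$. Since $Q$ has the block laws
of $P$, \eqref{eq:dv} gives $Q(|f|-M)^+\le\xi_N+D/\lambda$. Together with
\eqref{eq:pinsker}, this yields
\begin{align}
 |Qf-Pf|\le2\xi_N+D/\lambda+M\sqrt{2D}.
\end{align}
Thus $\Delta_f(t)>0$ for every $t>Pf$, and likewise for $-f$. Apply part 2 of Theorem
\ref{thm:exp} at some $t\in(Pf,Pf+\delta]$ other than $t_f$, and do the same for
$-f$. Lemma \ref{lem:bounded} covers the event $d(P_\bfV,P)\ge\delta$.
\end{IEEEproof}

An inadmissible cost may still be usable when the law of the output is known more
precisely, for instance up to a polynomial factor. The next theorem says exactly when
all factors $e^{O(r_n)}$ can be tolerated.

\begin{theorem}\label{thm:scale}
Let $f\in L^1(P)$, $r_n\ge1$ and $r_n/n\to0$. The following are equivalent.
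\begin{enumerate}
\item There is a block typicality such that, for every $\delta>0$,
\begin{align}
 r_n^{-1}\log p_n(T^n,\ |P_\bfV f-Pf|\ge\delta)\to-\infty .
\end{align}
\item The same holds with $P^n$ in place of $p_n$.
\item $\sup\{Q(|f|\wedge n):Q\in\Pi,\ D(Q\|P)\le r_n/n\}\to P|f|$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\subsection{Separate Encoders}

In a star, Theorem \ref{thm:main} allows the sequences $\bfZ_1,\ldots,\bfZ_K$ to be
chosen jointly. In distributed source coding they are independent given the source,
and a weaker condition on the cost is then enough.

Write $W_k(\cdot|x)$ for $W_k(\cdot|\sigma_k(x))$. Let $U$ be uniform on $[0,1]$ and
independent of $V\sim P$, and let $\EE$ now denote expectation over $(V,U)$. For a
function $w(x,u,z)$ put $W_kw=\int w(x,u,z)W_k(dz|x)$.

\begin{definition}
A \emph{splitting} of $Q\in\Pi$ is a tuple of functions $w_k(x,u,z_k)\ge0$,
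$1\le k\le K$, with
\begin{align}
 W_kw_k=1,\qquad \frac{dQ}{dP}=\int_0^1\prod_{k=1}^Kw_k\,du .
\end{align}
Its \emph{entropy} is $\sum_k\EE\psi(w_k)$. We denote by $\Pi_c$ the set of
$Q\in\Pi$ that have a splitting of finite entropy.
\end{definition}

Under the law of $(V,U)$ with density $\prod_kw_k$, the $Z_k$ are independent given
$(X,U)$. By the chain rule, the entropy of the splitting equals
$D(Q\|P)+I(U;Z_1,\ldots,Z_K|X)$. Thus $\Pi_c$ consists of the laws in $\Pi$ under
which the $Z_k$ have finite Wyner common information given $X$.

Call a random sequence $\bfV=(\bfx,\bfZ_1,\ldots,\bfZ_K)$ \emph{$\gamma$-separate} if
$\bfx$ is deterministic, the $\bfZ_k$ are independent, and the law of each $\bfZ_k$
is at most $e^{n\gamma}W_k^n(\cdot|\bfx)$.

\begin{theorem}\label{thm:sep}
For a star and a nonnegative $f\in L^1(P)$, the following are equivalent.
\begin{enumerate}
\item There are gauges such that for every $\delta>0$ there are $\epsilon,\gamma>0$
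with $\Pr(\bfV\in T^n_\epsilon\cap B^n_\delta(f))\le\delta$ for all large $n$ and all
$\gamma$-separate $\bfV$.
\item For some block typicality and some $t,\gamma>0$, we have
$\Pr(\bfV\in T^n,\ P_\bfV f>t)\le1/2$ for all large $n$ and all $\gamma$-separate
$\bfV$.
\item $Qf<\infty$ for every $Q\in\Pi_c$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\section{Examples}
\label{sec:examples}

\subsection{Distortions and Information Densities}

Suppose that there is no $Y$. Let the alphabets be separable Banach spaces, let all
variables have finite $p$th moments, and let
$|f|\le c(1+\|x\|^p+\sum_k\|z_k\|^p)$. Then $f$ is admissible with $h=0$. In
particular, the strong Markov lemma holds for quadratic distortion under second
moments alone, whatever the tails and the channels.

Next, assume that each $I_k=I(S_k;Z_k)$ is finite, and let $\imath_k$ be the
information density of $(S_k,Z_k)$. With $\tilde P=P_X\times\prod_kP_{Z_k}$ and
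$\imath=\sum_k\imath_k$, we have $dP/d\tilde P=e^{\imath}$. For any map $\pi$, let
$\jmath$ be the log-likelihood ratio of $\pi(V)$ under $P$ against $\tilde P$. Then
$Pe^{-\jmath}\le1$ and $Pe^{\jmath-\imath}\le\tilde Pe^{\jmath}=1$. The bound
\begin{align}
 |\jmath|\le\sum_k|\imath_k|+\big[\jmath^-+(\jmath-\imath)^+\big]
\end{align}
and the Cauchy--Schwarz inequality show that $\jmath$ is admissible, with
$\lambda=1/2$. (Infinite values occur only on a null set, where they may be reset to
zero.) Admissible functions form a vector space. So, for any function $X'$ of $X$,
every conditional or unconditional information density among $X',Z_1,\ldots,Z_K$
obeys the strong Markov lemma, with no further moment assumption.

\subsection{Random Codebooks}

The exponent $\Delta_f$ measures how much excess rate a joint typicality encoder can
tolerate. Take a star with all $I_k$ finite and an i.i.d.\ source $\bfX$. Give encoder
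$k$ an independent codebook of $\lceil e^{nR_k}\rceil$ words drawn from $P_{Z_k}^n$,
where $R_k>I_k$. Put $r=\sum_k(R_k-I_k)$. Each choice of one word per codebook
determines a sequence $\bfV$.

\begin{corollary}\label{cor:code}
Let $f\in L^1(P)$ and $t\ne t_f$.
\begin{enumerate}
\item If $r<\Delta_f(t)$, there are gauges and an $\epsilon>0$ such that, with
probability tending to one, every choice with $\bfV\in T^n_\epsilon$ has
$P_\bfV f<t$.
\item If $K=1$ and $r>\Delta_f(t)$, then for every block typicality, with probability
tending to one, some choice with $\bfV\in T^n$ has $P_\bfV f>t$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Each choice has law $\tilde P^n$. For part 1, take $\alpha>0$ with
$r+2\alpha<\Delta_f(t)$, and let the gauges of Theorem \ref{thm:exp} also control the
$\imath_k$. For small $\epsilon$ we have $dP^n/d\tilde P^n\ge e^{n(\sum_kI_k-\alpha)}$
on $T^n_\epsilon$. Hence
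$\tilde P^n(T^n_\epsilon,\ P_\bfV f\ge t)\le e^{-n(\sum_kR_k+\alpha)}$, and the union
bound applies.

For part 2, take $Q$ in the definition of $\Delta_f(t)$ and $\alpha>0$ with
$D(Q\|\tilde P)=D(Q\|P)+I_1<R_1-\alpha$. The event
\begin{align}
 \{\bfV\in T^n,\ P_\bfV f>t,\ dQ^n/d\tilde P^n\le e^{n(R_1-\alpha)}\}
\end{align}
has $Q^n$-probability tending to one. So for $\bfx$ in a set of probability tending
to one, its section at $\bfx$ has conditional $Q^n$-probability at least $1/2$, and
hence $P^n_{Z_1}$-probability at least $e^{-n(R_1-\alpha)}/2$. The codebook misses
such a section with probability at most $\exp(-e^{n\alpha}/2)$.
\end{IEEEproof}

\subsection{A Cost for Which the Lemma Fails}

Let $X$ be constant, and let $Z_1,Z_2$ be independent and uniform on
$\reals/\mathbb{Z}$. (Taking $Z_1$ as the source gives a chain with the same set
$\Pi$.) Let $\xi$ be minus the logarithm of the representative of $Z_2-Z_1$ in
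$(0,1]$. It is a standard exponential variable. The cost $f=\xi^p$, $p>0$, has
moments of all orders, and it is admissible if $p\le1$.

Let $p>1$. Draw an integer $m\ge1$ with probability proportional to $m^{-p-1}$, and an
independent uniform point $\theta$. Let $Z_1$ and $Z_2$ be conditionally independent
and uniform on $[\theta,\theta+e^{-m}]$ and $[\theta+e^{-m},\theta+2e^{-m}]$. The
marginals are uniform, and the entropy of this splitting is twice the mean of $m$,
which is finite. However, $\xi\ge m-\log2$, so $f$ has infinite mean. The strong
Markov lemma therefore fails for every notion of typicality, even with separate
encoders.

For $p>1$, the conditions of Theorem \ref{thm:scale} hold if and only if
$r_n=o(n^{1/p})$. For necessity, take $\alpha=r_nn^{-1-1/p}$ and
$Q=(1-\alpha)P+\alpha P(\cdot|\xi>n^{1/p})$. Then $Q\in\Pi$, $D(Q\|P)\le r_n/n$ and
$Q(f\wedge n)=Pf+r_nn^{-1/p}+o(1)$. For sufficiency, put $l=2\log n$ and use
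\begin{align}
 f\wedge n\le f\wedge l^p+n^{1-1/p}\,\xi\ind{\xi>l}.
\end{align}
If $D(Q\|P)\le r_n/n$, the first term has mean $Pf+o(1)$ by \eqref{eq:pinsker}. The
second has mean at most $2n^{-1/p}(r_n+2)$, by \eqref{eq:dv} with
$h=\xi\ind{\xi>l}/2$.

\subsection{Separate Encoders Allow More Costs}

Let $X$ be constant and $K=2$. Let $\mathbb{F}_j$ be the field with $2^j$ elements,
and put $L_j=2^{j+2}$. Let $Z_k=(\alpha_{kj},\beta_{kj})_{j\ge1}$, where all the
$\alpha_{kj}\in\mathbb{F}_j^{L_j}$ and $\beta_{kj}\in\mathbb{F}_j$ are independent and
uniform. Put
\begin{align}
 G_j=\{\alpha_{1j}\cdot\alpha_{2j}=\beta_{1j}+\beta_{2j}\},\qquad
 f=\sum_j2^{j/2}\mathbf{1}_{G_j},
\end{align}
with $f=0$ on the null set where the sum diverges. The event $G_j$ has probability
$2^{-j}$ and is independent of each $Z_k$. So the mixture of the laws $P(\cdot|G_j)$
with weights proportional to $j^{-3}$ lies in $\Pi$. It gives $f$ infinite mean, and
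$f$ is not admissible.

Now let $p_1,p_2$ be probability densities for $Z_1,Z_2$, with divergences $D_1,D_2$.
We use the argument of Lindsey's lemma (see \cite{CG}). Expand $\mathbf{1}_{G_j}$ in
the additive characters of $\mathbb{F}_j$. By orthogonality, each nontrivial character
gives a kernel of norm $2^{-jL_j/2}$ on $L^2$. With $H=2^{2^j}$, the truncated
densities $p_k\ind{p_k\le H}$ therefore give $G_j$ mass at most
$2^{-j}+H2^{-jL_j/2}\le2^{1-j}$. The mass of $p_k$ on $\{p_k>H\}$ is at most
$(D_k+1)/\log H$. Hence
\begin{align}
 P[p_1p_2\mathbf{1}_{G_j}]\le2^{-j}(5+2D_1+2D_2).
\end{align}
Integrating over a splitting shows that $Qf<\infty$ for all $Q\in\Pi_c$. Thus $f$
satisfies the conditions of Theorem \ref{thm:sep} but not those of Theorem
\ref{thm:main}.

\section{The Gaussian Case}
\label{sec:gauss}

If $V$ is a Gaussian vector in $\reals^m$, every cost of at most quadratic growth has
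an exponential moment and is admissible. The truncation of the input law used in
\cite{Mitran} is then unnecessary, as was already shown in \cite{Jeon}. Theorem
\ref{thm:exp} adds the exact exponent.

Let $X'-S-Z$ be a scalar Gaussian chain, and let $f=x'z$. Put $N_1=X'-\EE[X'|S]$ and
$N_2=Z-\EE[Z|S]$, and let $\sigma>0$ be the product of their standard deviations. For
$Q\in\Pi$, the block constraints give $Qf-Pf=Q[N_1N_2]=\varrho\sigma$, where $\varrho$
is the correlation of $N_1$ and $N_2$ under $Q$. By data processing and the maximum
entropy property of the Gaussian law,
\begin{align}
 D(Q\|P)\ge I_Q(N_1;N_2)\ge-\tfrac12\log(1-\varrho^2).
\end{align}
Equality holds when $(N_1,N_2)$ is Gaussian and independent of $S$. Therefore
$t_f=Pf+\sigma$ and
\begin{align}
 \Delta_f(Pf+u)=-\tfrac12\log\big(1-u^2/\sigma^2\big),\qquad0\le u<\sigma .
\end{align}
In Corollary \ref{cor:code}, a codebook of rate $I(S;Z)+r$ thus has the sharp
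threshold $t=Pf+\sigma\sqrt{1-e^{-2r}}$.

\section{Conclusion}
\label{sec:concl}

On Polish alphabets, the strong Markov lemma holds exactly for the costs that are
integrable under all laws of finite divergence with the prescribed marginals. For
these costs, weak* typicality with one constraint per block suffices, and no other
notion of typicality has a better exponent. We also gave exact conditions for plain
weak* typicality, for every subexponential scale, and for separate encoders. For
separate encoders, the necessity statement is limited to nonnegative costs, and we
have not determined the largest tolerable $\gamma$ for a given deviation.

\appendix

\begin{IEEEproof}[Proof of Theorem \ref{thm:scale}]
Put $M_n=(n/r_n)^{1/4}$. Then $M_n\to\infty$, $M_n\le n^{1/4}$ and $M_n^2r_n/n\to0$.
Let $f_n$ be $f$ clipped to $[-M_n,M_n]$, and put
\begin{align}
 G_n=|f|\wedge n-|f|\wedge M_n,\qquad
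 \omega_n=\sup\{QG_n:Q\in\Pi,\ D(Q\|P)\le r_n/n\}.
\end{align}
We have $PG_n\to0$. By \eqref{eq:pinsker}, statement 3 is equivalent to
$\omega_n\to0$. Write $\eta=\tau_0^2$ and $\kappa=\kappa_{\tau_0}$. Clearly 1 implies 2.

\emph{3 implies 1.} Put $\theta_n=\sqrt{\omega_n}+1/n$,
$\lambda_n=r_n/(n\theta_n)$ and $\beta_n=2\theta_nr_n/n$. Mixing $Q$ with $P$ shows that
\begin{align}
 QG_n\le\theta_n^2\big(1+nD(Q\|P)/r_n\big)\qquad\text{for all }Q\in\Pi .
\end{align}
Let $q$ satisfy the hypotheses of Lemma \ref{lem:fix} with $\tau=\tau_0$. Since
$q\le2q'$, we get
\begin{align}
 \lambda_nP[qG_n]\le\beta_n+2\kappa\theta_n\Psi(q).
\end{align}
For large $n$ we have $2\kappa\theta_n\le1$, so Lemma \ref{lem:pot} applies to
$\lambda_nG_n$ with $L=\beta_n$. Let $a$ be the resulting potentials, which depend on
$n$. As $G_n\ge0$, \eqref{eq:coercive} gives $\sum_kP|a_k|\le\beta_n/\eta$, and then
$Pe^{\lambda_nG_n-s_a}\le1+O(\beta_n)$. Let $b$ be the function of Lemma
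\ref{lem:chernoff}. By \eqref{eq:b}, both $P_0b^-$ and $P_0b$ are at most
$O(\beta_n)$. Hence $P_0|b|=O(\beta_n)$.

Since $P_0|Wf_n-Wf|\to0$, we have $P_\bfX Wf_n\to Pf$ in probability under $P_0^n$.
Define
\begin{align}
 T^n_0&=\{\bfx:P_\bfx|b|\le r_n/n,\ |P_\bfx Wf_n-Pf|\le\epsilon_n\},\\
 T^n_k&=\{\bfc:P_\bfc|a_k|\le r_n/n\},\qquad k\ge1 .
\end{align}
If $\epsilon_n\to0$ slowly enough, Markov's inequality shows that this is a block
typicality.

Let $0<\delta<1$ and let $n$ be large. A single letter with $|f|\ge n$ would force
$P_\bfv G_n\ge1/2$. So $P_\bfv G_n<\delta/2$ implies
$|P_\bfv f-P_\bfv f_n|\le P_\bfv G_n<\delta/2$. Apply \eqref{eq:chernoff} to
$\lambda_nG_n$ and Hoeffding's inequality to $f_n$. This gives
\begin{align}
 p_n(T^n,\ |P_\bfV f-Pf|\ge\delta)
 \le\exp\Big(-\frac{\delta r_n}{2\theta_n}+(K+1)r_n\Big)
 +2\exp\Big(-\frac{n\delta^2}{32M_n^2}\Big).
\end{align}
Both exponents, divided by $r_n$, tend to $-\infty$.

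\emph{2 implies 3.} Suppose that $\omega_n\not\to0$. After passing to a subsequence
and possibly changing the sign of $f$, there are $Q_n=q_nP\in\Pi$ with
$D(Q_n\|P)\le r_n/n$ under which $H_n=G_n\ind{f>0}$ has mean bounded away from zero.
The set $\{q_n\le2\}$ contributes at most $2PG_n\to0$ to this mean. Put
\begin{align}
 \tilde q_n=1+\eta q_n\ind{f>0,\ q_n>2}.
\end{align}
Wherever $\tilde q_n\ne1$ we have $1\le\tilde q_n\le q_n$, so
$\Psi(\tilde q_n)\le r_n/n$. Lemma \ref{lem:fix} gives $Q_n'\in\Pi$ with
$D(Q_n'\|P)\le\kappa r_n/n$ and with density at most $2$ on $\{f\le0\}$. For some fixed
$\alpha>0$ and all large $n$ in the subsequence, $\mu_n:=Q_n'H_n\ge\alpha$.

We have the pointwise bound
\begin{align}
 f\ge f_n+H_n-(f^--M_n)^+ .
\end{align}
Draw $\bfV$ from $(Q_n')^n$. By \eqref{eq:pinsker} and Hoeffding's inequality,
$P_\bfV f_n\to Pf$ in probability. The average of the last term has mean at most
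$2P(|f|-M_n)^+\to0$. Since $0\le H_n\le n$, the variable $P_\bfV H_n$ has mean $\mu_n$
and variance at most $\mu_n$. The Paley--Zygmund inequality gives
\begin{align}
 \Pr(P_\bfV H_n\ge\mu_n/2)\ge\frac{\mu_n^2}{4(\mu_n^2+\mu_n)}
 \ge\frac{\alpha}{4(1+\alpha)}=:2c .
\end{align}
Also $(Q_n')^n(T^n)\to1$ for any block typicality. So the event
$\{T^n,\ P_\bfV f\ge Pf+\alpha/4\}$ eventually has probability at least $c$. By
\eqref{eq:dp}, its $P^n$-probability is at least $\exp(-(\kappa r_n+\log2)/c)$. This
contradicts 2.
\end{IEEEproof}

\bigskip

\begin{IEEEproof}[Proof of Theorem \ref{thm:sep}]
Clearly 1 implies 2. We shall use \emph{time sharing}: given two tuples of functions
of $(x,u,z_k)$ and $\alpha\in(0,1)$, rescale $u$ so that the first tuple is used on
$[0,\alpha]$ and the second on $(\alpha,1]$. Every expectation then becomes the
corresponding convex combination.

\emph{2 implies 3.} Suppose that $Q\in\Pi_c$ and $Qf=\infty$. By time sharing with the
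tuple $w_k\equiv1$, we may assume that $Q$ has a splitting of entropy less than
$\gamma/2$. Draw $n$ independent copies of $(V,U)$ from the law with density
$\prod_kw_k$. Under this law $\log w_k$ has mean $\EE\psi(w_k)$. So with probability
tending to one, $\bfV\in T^n$, $P_\bfV f>t$, and
\begin{align}
 \sum_{i=1}^n\log w_k(X_i,U_i,Z_{k,i})\le n\gamma/2,\qquad k=1,\ldots,K. \label{eq:lr}
\end{align}
For large $n$, fix $(\bfx,\bfu)$ given which all this has probability more than $3/4$.
Given $(\bfx,\bfu)$, the $\bfZ_k$ are independent. Condition each $\bfZ_k$ on its own
inequality in \eqref{eq:lr}. They remain independent, and their laws are at most
$\frac43e^{n\gamma/2}W_k^n(\cdot|\bfx)$. For large $n$ the result is $\gamma$-separate
and violates 2.

\emph{3 implies 1.} Put $\chi(t)=\psi(t\vee1)$, a nondecreasing function. Let $\calW$ be
the set of tuples $w=(w_1,\ldots,w_K)$ of nonnegative functions with $W_kw_k\le1$
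everywhere and
\begin{align}
 c(w):=\sum_k\EE\chi(w_k)<\infty .
\end{align}
Let $\calW_1$ consist of those $w\in\calW$ for which also $\EE[w_k|C_k]\le1$. Write
$\langle G,w\rangle=\EE[G\prod_kw_k]$. With $\ell(t)=t\log(1+t)$, the condition
$c(w)<\infty$ is equivalent to $\EE\ell(w_k)<\infty$ for all $k$.

\emph{Step 1: $\langle f,w\rangle<\infty$ for every $w\in\calW_1$.}
Let $q_k$ be a version of $\EE[w_k|C_k]$ with values in $[0,1]$. Put $m_k=W_kw_k$ and
$\bar m_k=W_kq_k$, so that $\bar m_k=\EE[m_k|S_k]$. Define
\begin{align}
 w_k'=\frac{w_k}2+\frac{(1-m_k/2)(1-q_k/2)}{1-\bar m_k/2}.
\end{align}
Then $W_kw_k'=1$. Since $(X,U)$ and $Z_k$ are independent given $S_k$, we also have
$\EE[w_k'|C_k]=1$. Moreover $w_k/2\le w_k'\le w_k/2+2$. Thus $w'$ is a splitting, of
finite entropy, of some $Q\in\Pi_c$. Hence $\langle f,w\rangle\le2^KQf<\infty$.

\emph{Step 2: for every $\beta>0$ there are an integer $M$ and a number $L>0$ with}
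\begin{align}
 \langle(f-M)^+,w\rangle\le\beta+Lc(w)\qquad\text{for all }w\in\calW_1. \label{eq:unif}
\end{align}
It suffices to find $M$ and $\alpha>0$ such that the left side is at most $\beta$
whenever $c(w)\le\alpha$. Time sharing with the zero tuple then gives \eqref{eq:unif}
with $L=\beta/\alpha$.

If there are no such $M$ and $\alpha$, there are $w^j\in\calW_1$ with $c(w^j)\to0$ and
$\langle(f-j)^+,w^j\rangle>\beta$. We add up their peaks to contradict Step 1. Put
\begin{align}
 v^j_k=(w^j_k-1)^+,\qquad \Phi_j=f\cdot\Big(\prod_k(1+v^j_k)-1\Big).
\end{align}
Then $\EE\Phi_j\ge\beta-P(f-j)^+>\beta/2$ for large $j$. Each $\Phi_j$ is integrable, by
Step 1 applied to $(1+v^j)/2$. Since $\EE\psi(1+v^j_k)\to0$, Jensen's inequality gives
$\EE v^j_k\to0$. The bound $\ell(t)\le\psi(1+t)+t$ then gives $\EE\ell(v^j_k)\to0$. Let
$m^j_k=W_kv^j_k$ and $q^j_k=\EE[v^j_k|C_k]$, both with values in $[0,1]$.

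Pass to a subsequence, and reindex it by $j\ge1$, so that $\EE\Phi_j>\beta/2$ and
\begin{align}
 \sum_j\big(j\,\EE v^j_k+\EE\ell(v^j_k)\big)<\infty,\qquad
 \EE\big[\Phi_j\ind{\max_kR^j_k>1}\big]\le\beta/4, \label{eq:sparse}
\end{align}
where $R^j_k=\sum_{i>j}(m^i_k+q^i_k)$. The terms can be chosen one after another,
because $\Phi_j$ is integrable and $\Pr(R^j_k>1)\le2\sum_{i>j}\EE v^i_k$. Note that
$R^j_k$ depends only on $(x,u,z_k)$. Define
\begin{align}
 v_k=\sum_jv^j_k\ind{R^j_k\le1}.
\end{align}
For any numbers $t_j\in[0,1]$ we have $\sum_jt_j\ind{\sum_{i>j}t_i\le1}\le2$, as one
sees by considering the first index that contributes. Hence $W_kv_k\le2$ and
$\EE[v_k|C_k]\le2$. By convexity,
\begin{align}
 \ell(v_k)\le\sum_j2^{-j}\ell(2^jv^j_k)\le\sum_j\big(jv^j_k+\ell(v^j_k)\big),
\end{align}
which is integrable. So $(1+v)/3\in\calW_1$. On the other hand, expanding the product
gives
\begin{align}
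 f\prod_k(1+v_k)\ge\sum_j\Phi_j\ind{\max_kR^j_k\le1}.
\end{align}
By \eqref{eq:sparse}, the right side has infinite mean. This contradicts Step 1.

\emph{Step 3: potentials.} Fix $\beta$, $M$ and $L$ as in Step 2, and put $G=(f-M)^+$.
We construct nonnegative block functions $a_0,\ldots,a_K$ with $\sum_kP_ka_k\le\beta$
such that
\begin{align}
 \int G\prod_{k\ge1}p_k\,dW(\cdot|x)
 \le a_0(x)+\sum_{k\ge1}\int\big(a_kp_k+L\chi(p_k)\big)\,dW_k(\cdot|x)
 \label{eq:pointwise}
\end{align}
for every $x$ and all $p_k(z_k)\ge0$ with $\int p_k\,dW_k(\cdot|x)\le1$. Call such a
tuple $p$ \emph{feasible at $x$}.

We first do this with $G\wedge m$ in place of $G$. Let $w\in\calW$ and
$q_k=\EE[w_k|C_k]$. The tuple $w_k/(1\vee q_k)$ lies in $\calW_1$, and its value of $c$
is no larger. Changing one factor at a time shows that this replacement lowers
$\langle G\wedge m,w\rangle$ by at most $m\sum_k\EE(q_k-1)^+$. So \eqref{eq:unif} gives
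\begin{align}
 \min_{0\le a_1,\ldots,a_K\le m}
 \Big\{\langle G\wedge m,w\rangle-Lc(w)-\sum_{k\ge1}\EE[a_k(w_k-1)]\Big\}\le\beta .
 \label{eq:minimax}
\end{align}
The expression in braces is affine and continuous in $(a_1,\ldots,a_K)$ for the
topologies $\sigma(L^\infty(P_k),L^1(P_k))$, in which the constraint set is compact. By
time sharing, these affine functions form a convex family as $w$ ranges over $\calW$.
The minimax theorem gives a single choice of $a_1,\ldots,a_K$ for which the expression
is at most $\beta$ for all $w\in\calW$. Fix versions with values in $[0,m]$.

Let $a_0(x)\in[0,m]$ be the supremum, over tuples $p$ feasible at $x$, of
\begin{align}
 \int(G\wedge m)\prod_kp_k\,dW(\cdot|x)
 -\sum_{k\ge1}\int\big(a_kp_k+L\chi(p_k)\big)\,dW_k(\cdot|x).
\end{align}
Then \eqref{eq:pointwise} holds for $G\wedge m$. The supremum is unchanged if each $p_k$
is restricted to the nonnegative rational-valued simple functions over a fixed
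countable generating field. Indeed, one can truncate $p_k$, multiply it by a constant
slightly less than one, and approximate it boundedly in $L^1(W_k(\cdot|x))$. Hence
$a_0$ is Borel. Enumerate these tuples, starting with zero. Choosing at each $x$ the
best feasible tuple among the first $N$ defines a member of $\calW$. Insert it in the
braces in \eqref{eq:minimax} and let $N\to\infty$. Monotone convergence gives
$\sum_{k=0}^KP_ka_k\le\beta$.

Now let $m\to\infty$. By Koml\'os' theorem, the Ces\`aro means $\bar a^N$ of a
subsequence of these potentials converge almost everywhere to some $a$. By Fatou's
lemma, $\sum_kP_ka_k\le\beta$. Inequality \eqref{eq:pointwise} holds for $\bar a^N$, with
$G$ replaced by the corresponding mean of the functions $G\wedge m$. These means tend
to $G$. For $P_0$-almost every $x$, we have $\bar a^N_0(x)\to a_0(x)$, and
$\bar a^N_k\to a_k$ almost everywhere under $W_k(\cdot|x)$. For such $x$, apply the
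inequality to the functions $p_k\ind{\sup_N\bar a^N_k\le H}$. Let $N\to\infty$, using
Fatou's lemma on the left and dominated convergence on the right, and then let
$H\to\infty$. This gives \eqref{eq:pointwise}. On the exceptional null set, put
$a_0=\infty$.

\emph{Step 4: conclusion.} Let the gauges control the functions $a_k$ of Step 3 for
every rational $\beta>0$. Let them also serve in Lemma \ref{lem:bounded} for every
$f\wedge M$ with $M$ an integer. Given $0<\delta<1$, take a rational
$\beta\le\delta^2/18$, with the corresponding $M$, $L$, $G$ and $a$. Taking $w_k\equiv1$
in \eqref{eq:unif} shows that $PG\le\beta$. Choose $\epsilon,\gamma_0>0$ such that
$P_\bfv s_a\le2\beta$ on $T^n_\epsilon$, and such that for large $n$
\begin{align}
 p_n\big(T^n_\epsilon\cap B^n_{\delta/3}(f\wedge M)\big)\le e^{-n\gamma_0}.
 \label{eq:bddpart}
\end{align}
Then choose $\gamma>0$ with $K\gamma<\gamma_0$ and $LK\gamma<\beta$.

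Let $\bfV$ be $\gamma$-separate. We may assume $\Pr(\bfV\in T^n_\epsilon)>\delta$. For
fixed $\bfx$, the event $\bfV\in T^n_\epsilon$ is a product event. Given this event, the
$\bfZ_k$ are therefore independent, and their laws are at most
$\delta^{-1}e^{n\gamma}W^n_k(\cdot|\bfx)$. Let $p_{k,i}$ be the conditional density of
the $i$th letter of $\bfZ_k$ with respect to $W_k(\cdot|x_i)$. Divergence from a product
measure is at least the sum of the marginal divergences, so
\begin{align}
 \sum_{i=1}^n\int\chi(p_{k,i})\,dW_k(\cdot|x_i)\le n\gamma+\log(1/\delta).
\end{align}
Averaging \eqref{eq:pointwise} over $i$ gives, for large $n$,
\begin{align}
 \mathbb{E}\big[P_\bfV G\,\big|\,\bfV\in T^n_\epsilon\big]
 \le2\beta+LK\big(\gamma+n^{-1}\log(1/\delta)\big)\le3\beta,
\end{align}
where the expectation is over $\bfV$. By Markov's inequality,
$\Pr(\bfV\in T^n_\epsilon,\ P_\bfV G\ge\delta/3)\le9\beta/\delta\le\delta/2$. The event in
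\eqref{eq:bddpart} has probability at most $e^{n(K\gamma-\gamma_0)}\le\delta/2$ for large
$n$. Since $f=f\wedge M+G$ and $PG\le\beta<\delta/3$, these two events cover
$T^n_\epsilon\cap B^n_\delta(f)$.
\end{IEEEproof}

\end{document}
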